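# A calculus proof of Kovrijkine's sharp Logvinenko–Sereda inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Logvinenko–Sereda inequality with Kovrijkine's sharp polynomial constant, for all $1\le p\le\infty$ at once, by taking the $L^p$ norm of one pointwise estimate. The ingredients are Lagrange's interpolation formula and Bernstein's inequality. The whole proof is Section 2. Two further sections recover Kovrijkine's extensions to higher dimensions and to several frequency intervals.

## 1. Introduction

The *spectrum* of $f$ is the support of the distribution $\hat f(\xi)=\int f(x)e^{-ix\xi}\,dx$. A measurable set $E\subset\mathbb R$ is *$(\gamma,a)$-thick*, where $0<\gamma\le1$, if $|E\cap I|\ge\gamma a$ for every interval $I$ of length $a$. The letters $C,C_0,C_1,\dots$ denote absolute constants, all at least $1$.

**Theorem A.** *Let $1\le p\le\infty$, let $E$ be $(\gamma,a)$-thick, and let $f\in L^p(\mathbb R)$ have spectrum in an interval of length $b$. Then*
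$$\|f\|_p\le 2\Big(\frac{11}{\gamma}\Big)^{2ab+1/p}\|f\|_{L^p(E)}.$$

In particular, $\|f\|_{L^p(E)}\ge(\gamma/C)^{C(ab+1)}\|f\|_p$. This is Kovrijkine's main theorem [K, Theorem 1], which he showed to be optimal apart from the value of $C$. It improves the bound $\exp(-C(ab+1)/\gamma)$ of the Logvinenko–Sereda theorem [LS].

### Known proofs

Kovrijkine's proof has four stages.

1. Cut the line into intervals, and use Bernstein's inequality for derivatives of all orders to discard the "bad" ones.
2. In each good interval, find a point where all derivatives are controlled, and deduce a bound for $f$ in a complex disc.
3. Prove a local estimate using Blaschke products, Jensen's formula, Harnack's inequality and the Remez inequality.
4. Convert this estimate to $L^p$ and sum over the good intervals.

Later extensions such as [EV, ES, BT] follow this scheme.

There are other approaches in $L^2$. Lebeau and Moyano [LM] use an interpolation inequality for holomorphic functions. Marbach [M, Appendix A.5] recently gave a proof that uses neither good and bad cells nor Harnack's inequality, and concludes from the geometric growth of the derivatives.

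Absorbing a remainder by Bernstein's inequality already occurs in the proof of [K, Theorem 2]. There a Remez-type inequality is applied to a Taylor polynomial, so the remainder is multiplied by the Remez constant. For one interval, that argument gives an exponent of order $ab/\gamma$ instead of $ab$.

### What is new

The proof below rests on two observations.

* **Interpolate at points of $E$ where $f$ is small.** The remainder then does not depend on $\gamma$, so about $2ab$ nodes suffice to absorb it. This gives the sharp exponent with no Remez inequality and no complex analysis.
* **Choose new nodes for each point $x$.** This gives the pointwise estimate (2), whose $L^p$ norm is the theorem. No partition into cells, comparison of local norms or Sobolev embedding is needed, and all $p$ are treated together.

The interpolation estimate itself (Lemma 1) is a classical device; see [NSV] or [KL, Section 3]. It is proved in full here. The contribution is the direct route from it to the sharp inequality.

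The constants also improve. For $p<\infty$, the explicit constant stated in [K] is $(300/\gamma)^{33ab+2/p}$. In $\mathbb R^d$, Theorem B below replaces Kovrijkine's $(C^d/\gamma)^{C(d+a\cdot b)}$ by $(44d/\gamma)^{4a\cdot b+1/p}$.

### The one fact used about the spectrum

If $f\in L^p(\mathbb R)$ has spectrum in $[-\sigma,\sigma]$, then $f$ is smooth and satisfies Bernstein's inequality [B, Chapter 11]:
$$\|f^{(k)}\|_p\le\sigma^k\|f\|_p .$$
The sharp form matters only for the numerical constants. With $C\sigma$ in place of $\sigma$, it is Young's inequality applied to $f'=f*\varphi_\sigma'$. Here $\varphi_\sigma(x)=\sigma\varphi(\sigma x)$, and $\varphi$ is a Schwartz function with $\hat\varphi=1$ near $[-1,1]$.

## 2. Proof of Theorem A

We use twice the elementary bound
$$\frac{m^m}{m!}=\frac{m^{m-1}}{(m-1)!}=\prod_{k=1}^{m-1}\Big(1+\frac1k\Big)^k\le e^{m-1}.\tag{1}$$

**Lemma 1.** *Let $m\ge1$ and $g\in C^m[0,1]$, and let $S\subset[0,1]$ have measure at least $s>0$. Then*
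$$|g(0)|\le\Big(\frac{2e}{s}\Big)^{m-1}\sup_S|g|+\frac1{m!}\max_{[0,1]}|g^{(m)}|.$$

*Proof.* Multiply $g$ by a unimodular constant so that $g(0)\ge0$, and take the real part. Thus we may assume that $g$ is real.

Put $h=s/m$. Since $\int_0^h\#\big(S\cap(t+h\mathbb Z)\big)\,dt=|S|\ge mh$, the set $S$ contains points $t_1<\dots<t_m$ that are congruent modulo $h$. In particular $|t_k-t_j|\ge h|k-j|$. By Lagrange's formula with remainder, for some $\theta\in[0,1]$,
$$g(0)=\sum_{j=1}^m g(t_j)\prod_{k\ne j}\frac{t_k}{t_k-t_j}+\frac{g^{(m)}(\theta)}{m!}\prod_{k=1}^m(-t_k).$$
All the $t_k$ lie in $[0,1]$. This bounds the last term, and shows that the moduli of the coefficients of the $g(t_j)$ sum to at most
$$\sum_{j=1}^m\frac{h^{1-m}}{(j-1)!\,(m-j)!}=\frac{(2m/s)^{m-1}}{(m-1)!}\le\Big(\frac{2e}s\Big)^{m-1}.\qquad\square$$

*Proof of Theorem A.* After a dilation and a modulation, we may assume that $a=1$ and that the spectrum lies in $[-\sigma,\sigma]$, where $\sigma=b/2$. Put $m=1+\lfloor2b\rfloor$ and
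$$A(x)=(2/\gamma)^{1/p}\,\|f\|_{L^p(E\cap[x,x+1])}.$$
By Chebyshev's inequality, for every $x$ the set
$$S=\{t\in[0,1]:\ x+t\in E,\ |f(x+t)|\le A(x)\}$$
has measure at least $\gamma/2$. By Fubini's theorem, $\|A\|_p\le(2/\gamma)^{1/p}\|f\|_{L^p(E)}$. Both facts are trivial when $p=\infty$.

Lemma 1, applied to $g(t)=f(x+t)$, gives
$$|f(x)|\le\Big(\frac{4e}\gamma\Big)^{m-1}A(x)+\frac1{m!}\Big(|f^{(m)}(x)|+\int_0^1|f^{(m+1)}(x+t)|\,dt\Big).\tag{2}$$
Take $L^p$ norms in $x$ and use Bernstein's inequality:
$$\|f\|_p\le\Big(\frac{4e}\gamma\Big)^{m-1}\Big(\frac2\gamma\Big)^{1/p}\|f\|_{L^p(E)}+\frac{\sigma^m(1+\sigma)}{m!}\,\|f\|_p .$$
Since $\sigma<m/4$ and $e^{5/4}<4$, inequality (1) gives
$$\frac{\sigma^m(1+\sigma)}{m!}\le e^{m-1}\,4^{-m}\,e^{m/4}<\frac12 .$$
Move the last term to the left-hand side. As $m-1\le2b$ and $4e<11$, the theorem follows. $\square$

This completes the proof of the main theorem. The rest of the paper treats the other three theorems of [K].

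## 3. Higher dimensions

All boxes have sides parallel to the axes. Let $\Pi\subset\mathbb R^d$ be a box with sides $a_1,\dots,a_d$, and suppose that $|E\cap(x+\Pi)|\ge\gamma|\Pi|$ for all $x$. Fix $b_1,\dots,b_d>0$ and $1\le p\le\infty$, and put $\beta=\sum_k a_kb_k$.

**Theorem B.** *If $f\in L^p(\mathbb R^d)$ has spectrum in a box with sides $b_1,\dots,b_d$, then*
$$\|f\|_p\le(44d/\gamma)^{4\beta+1/p}\,\|f\|_{L^p(E)}.$$

This implies [K, Theorem 3]. We restrict $f$ to a well-chosen segment, as is done in [K], where the idea is credited to Nazarov.

*Proof.* We may assume that $\Pi=[0,1]^d$ and that the spectrum lies in $B=\prod_k[-b_k/2,b_k/2]$. Then $f$ extends to an entire function. Put
$$M_Rf(x)=\max\{|f(x+z)|:\ z\in\mathbb C^d,\ |z_k|\le R\text{ for all }k\}.$$
Taylor's series at $x$ and Bernstein's inequality in each variable give
$$\|M_Rf\|_p\le\sum_\alpha\frac{R^{|\alpha|}}{\alpha!}\|\partial^\alpha f\|_p\le e^{R\beta/2}\|f\|_p.\tag{3}$$

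Let $A(x)=(2/\gamma)^{1/p}\|f\|_{L^p(E\cap(x+\Pi))}$. As before, $\|A\|_p\le(2/\gamma)^{1/p}\|f\|_{L^p(E)}$, and the set $G=\{y\in\Pi:|f(x+y)|\le A(x)\}$ has measure at least $\gamma/2$.

The cube is the union of $d$ pyramids with apex $0$ over the faces $\{v_k=1\}$. Hence
$$|G|=\sum_{k=1}^d\int_{\{v\in\Pi:\,v_k=1\}}\int_0^1\mathbf 1_G(tv)\,t^{d-1}\,dt\,dv .$$
Each face has area $1$. So for every $x$ there are $v\in\Pi$ and $S\subset[0,1]$ such that
$$|S|\ge\frac{\gamma}{2d},\qquad\text{and } g(t):=f(x+tv)\text{ satisfies }|g|\le A(x)\text{ on }S.\tag{4}$$

Suppose first that $\beta\ge1/4$, and put $m=1+\lfloor4\beta\rfloor$. Lemma 1 and Cauchy's estimate on discs of radius $2$ give
$$|f(x)|\le(4ed/\gamma)^{m-1}A(x)+2^{-m}M_3f(x).$$
By (3), the last term has norm at most $(e^{3/8}/2)^m\|f\|_p\le\frac34\|f\|_p$. Thus
$$\|f\|_p\le4(11d/\gamma)^{4\beta}\|A\|_p\le(44d/\gamma)^{4\beta}\|A\|_p.$$

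If $\beta<1/4$, Lemma 1 with $m=1$ gives $|f|\le A+\sum_kM_1(\partial_kf)$. The sum has norm at most $\frac\beta2e^{\beta/2}\|f\|_p\le\beta\|f\|_p$. Thus $\|f\|_p\le(1-\beta)^{-1}\|A\|_p\le4^{4\beta}\|A\|_p$. $\square$

## 4. Several intervals or boxes

We keep the setting of Section 3. The next statement is [K, Theorems 2 and 4].

**Theorem C.** *If $f\in L^p(\mathbb R^d)$ has spectrum in a union of $n$ boxes, each with sides $b_1,\dots,b_d$, then*
$$\|f\|_p\le\Big(\frac{C^d}\gamma\Big)^{\beta(C^d/\gamma)^n+n-1+1/p}\|f\|_{L^p(E)}.$$

Kovrijkine deduces this from the Turán–Nazarov inequality [N], which he quotes. Since that inequality carries much of the difficulty, we prove the case that is needed.

**Lemma 2 (Turán–Nazarov, real frequencies).** *Let $\lambda_1,\dots,\lambda_N$ be real, not necessarily distinct, and suppose that $\prod_{j=1}^N(\partial-i\lambda_j)\,r=0$. If $S\subset[0,1]$ has measure at least $s>0$, then*
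$$|r(0)|\le(C_1/s)^{N-1}\sup_S|r|.$$

Removing an extreme frequency and using a weak-type bound for $r'/r$ are Nazarov's ideas. Averaging logarithms over $S$ is as in Friedland's recent proof [F]. That proof also needs Turán's inequality, Cartan's lemma and a separate Remez principle for spectra of small diameter. Here the Taylor-type estimate (5) replaces all three.

We use one textbook fact, which combines Jensen's formula with Landau's lemma [T, §3.9, Lemma α].

> **(L)** Let $h$ be holomorphic on $|z-z_0|\le8$, with $|h|<e^K|h(z_0)|$ there and $K>1$. Let $w_1,\dots,w_q$ be its zeros in $|z-z_0|\le4$, listed with multiplicity. Then $q\le K/\log2$, and
> $$\Big|\frac{h'(z)}{h(z)}-\sum_{l=1}^q\frac1{z-w_l}\Big|\le CK\qquad\text{for }|z-z_0|\le2.$$

*Proof of Lemma 2.* Assume $r\not\equiv0$. Put $r_0=r$ and $r_j=(\partial-i\lambda_j)r_{j-1}$, so that $r_N=0$. Let $\Lambda=\max_j|\lambda_j|$. Iterating the identity
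$$r_{j-1}(y+z)=e^{i\lambda_jz}r_{j-1}(y)+\int_0^ze^{i\lambda_j(z-w)}r_j(y+w)\,dw$$
gives, for $0\le k<N$, $y\in\mathbb R$ and $z\in\mathbb C$,
$$|r_k(y+z)|\le e^{\Lambda|\operatorname{Im}z|}\sum_{j=k}^{N-1}|r_j(y)|\,\frac{|z|^{j-k}}{(j-k)!}.\tag{5}$$
This holds for any ordering of the frequencies.

**Step 1: the logarithmic derivative.** We show that every nonzero solution satisfies
$$\big|\{t\in[0,1]:|r'(t)/r(t)|>\tau\}\big|\le C(\Lambda+N)/\tau\qquad(\tau>0).\tag{6}$$

Normalise so that $\max_{|z|\le1}|r|=|r(z_0)|=1$, with $|z_0|\le1$. Cauchy's estimate gives $|r^{(l)}(0)|\le l!\le N^l$ for $l\le N$. Hence $|r_j(0)|\le(\Lambda+N)^j$, and (5) gives $|r(z)|\le e^{(2\Lambda+N)|z|}$.

So (L) applies with $K=18(\Lambda+N)$, and its disc of radius $2$ contains $[0,1]$. It therefore suffices to show that $|\sum_l(t-w_l)^{-1}|>\tau$ only on a subset of $[0,1]$ of measure at most $Cq/\tau$. Splitting the sum in two and conjugating one part, we may assume that all $\operatorname{Im}w_l\le0$.

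Then $\Phi(z)=\sum_l i/(z-w_l)$ has nonnegative real part in the upper half-plane, and $|\Phi(i)|\le q$. The harmonic function $H=\operatorname{Re}\frac{\Phi}{\Phi+\tau}$ takes values in $[0,1]$, and $H\ge\frac12$ wherever $|\Phi|\ge\tau$. Poisson's formula gives
$$\frac q\tau\ge H(i)=\frac1\pi\int_{\mathbb R}\frac{H(t)}{1+t^2}\,dt\ge\frac1{4\pi}\big|\{t\in[0,1]:|\Phi(t)|\ge\tau\}\big|.$$
This proves (6).

**Step 2: ordering the frequencies.** We may assume that $N$ is minimal for $r$, so that $r_j\not\equiv0$ for $j<N$ in every ordering. We may also assume $N\ge2$, since $|r|$ is constant on $\mathbb R$ when $N=1$.

Suppose that $\lambda_1,\dots,\lambda_j$ have been chosen, where $0\le j<N$. Let $\mu$ and $\mu+\rho_j$ be the smallest and largest remaining frequencies. The functions $(\partial-i\mu)r_j$ and $(\partial-i\mu-i\rho_j)r_j$ differ by $i\rho_jr_j$. So we can take one of these two frequencies as $\lambda_{j+1}$ and have
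$$|r_{j+1}(0)|\ge\tfrac12\rho_j|r_j(0)|.\tag{7}$$
Note that $\rho_0\ge\dots\ge\rho_{N-1}=0$. Let $k$ be the first index with $\rho_k\le N$.

**Step 3: choosing one point of $S$.** For $0\le j\le N-2$, put
$$u_j=\max\Big(1,\ \frac{|r_{j+1}|}{(\rho_j+N)|r_j|}\Big).$$
The function $e^{-i\lambda_{j+1}t}r_j$ has frequencies of modulus at most $\rho_j$, and its derivative is $e^{-i\lambda_{j+1}t}r_{j+1}$. Applying (6) to it gives $|\{t\in[0,1]:u_j>\tau\}|\le C_0/\tau$ for $\tau\ge1$. Therefore
$$\frac1{|S|}\int_S\log u_j\le\int_0^\infty\min\Big(1,\frac{C_0e^{-w}}s\Big)dw=\log\frac{eC_0}s .$$
Summing over $j$, we find a point $y\in S$, not a zero of $r_0\cdots r_{N-1}$, at which
$$U:=u_0(y)\cdots u_{N-2}(y)\le(eC_0/s)^{N-1}.$$
For $k\le j<N$ we then have
$$|r_j(y)|\le U|r(y)|\prod_{l<j}(\rho_l+N)\le U|r(y)|\,(2N)^{j-k}\prod_{l<k}2\rho_l .$$
Now use (7), and then (5) with $z=-y$:
$$|r(0)|\prod_{l<k}\frac{\rho_l}2\le|r_k(0)|\le e^{2N}\,U|r(y)|\prod_{l<k}2\rho_l .$$
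Hence $|r(0)|\le(4e^2)^NU|r(y)|$. Since $N\le2(N-1)$, the lemma follows. $\square$

*Proof of Theorem C.* The case $n=1$ follows from Theorem B, so let $n\ge2$. We use Kovrijkine's Taylor approximation, in pointwise form. Normalise $\Pi=[0,1]^d$ and write the boxes as $\xi_l+B$, with $B$ as in Section 3.

Take a Schwartz function $\varphi$ with $\hat\varphi=1$ near $B$, $\operatorname{supp}\hat\varphi\subset2B$ and $\|\varphi\|_1\le C^d$. A tensor product of dilates of one fixed function will do. Let $P_l$ be convolution with $e^{i\xi_l\cdot x}\varphi(x)$. Since $\prod_l(1-P_l)f=0$, telescoping gives
$$f=\sum_{l=1}^nP_l\prod_{k<l}(1-P_k)f=:\sum_{l=1}^ne^{i\xi_l\cdot x}f_l .$$
Each $f_l$ has spectrum in $2B$, and $\sum_l\|f_l\|_p\le(1+\|\varphi\|_1)^n\|f\|_p\le C_2^{dn}\|f\|_p$. Put
$$\kappa=2dC_1/\gamma,\qquad R=e^2(C_2^d\kappa)^n,\qquad m=1+\lfloor R\beta\rfloor .$$

Fix $x$, and choose $v$ and $S$ as in (4); that choice did not use the location of the spectrum. In
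$$g(t)=\sum_le^{i\xi_l\cdot(x+tv)}f_l(x+tv),$$
replace each $f_l(x+tv)$ by its Taylor polynomial of degree $m-1$ at $t=0$. The resulting function $r$ satisfies $r(0)=f(x)$ and $\prod_l(\partial-i\,\xi_l\cdot v)^mr=0$. By Cauchy's estimates,
$$|g-r|\le2R^{-m}\sum_lM_Rf_l(x)\quad\text{on }[0,1].$$
Lemma 2 with $N=nm$ therefore gives
$$|f(x)|\le\kappa^{nm-1}A(x)+2\kappa^{nm-1}R^{-m}\sum_lM_Rf_l(x).$$
By (3), applied with $2B$ in place of $B$, the last term has norm at most
$$2\kappa^{nm-1}R^{-m}e^{R\beta}C_2^{dn}\|f\|_p\le e^{R\beta-2m}\|f\|_p\le\tfrac12\|f\|_p .$$
Hence
$$\|f\|_p\le2\kappa^{nR\beta+n-1}(2/\gamma)^{1/p}\|f\|_{L^p(E)}.$$
For $C$ large enough, $2\kappa\le C^d/\gamma$ and $nR\le(C^d/\gamma)^n$. Since $n-1\ge1$, the leading factor $2$ is absorbed, and the theorem follows. $\square$
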